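\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\BB}{{\cal B}}
\newcommand{\TT}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\uT}{\underline{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Analytic continuation of periodic points in the exponential family
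and in the Eremenko--Lyubich class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the periodic points of any given exact period form an
irreducible analytic set in the family $e^z+c$, and more generally in the
family $e^{-t}g(z)+b$, where $g$ is any transcendental entire function with
bounded singular set. Loops in parameter space realize exactly the
permutations of periodic points which have finite support and commute with
the dynamics. This is the transcendental counterpart of the theorems of
Bousch and of Lau and Schleicher for $z^d+c$.
\end{abstract}

\section{Introduction}

In a holomorphic family of maps, periodic points move analytically with the
parameter until they collide. They are thus branches of multivalued
functions on parameter space. A basic problem about any family is to decide
how many such functions there are, and how loops permute their branches.

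For unicritical polynomials the answer is classical. Bousch \cite{Bo} proved
that the \emph{dynatomic curve} of points of exact period $n$ for $z^2+c$ is
irreducible, and that every permutation of these points which commutes with
the dynamics is realized by a loop. Lau and Schleicher \cite{LS} treated
$z^d+c$ by means of parameter rays. See \cite{Mo,BT,GO,S} for other proofs
and extensions, and \cite{DP} for the role of these curves in arithmetic
dynamics.

For transcendental maps the foundations are due to Eremenko and Lyubich
\cite{EL}. They introduced the class $\BB$ of transcendental entire functions
$g$ whose \emph{singular set} $S(g)$, the closure of the set of critical and
finite asymptotic values, is bounded. For functions with finitely many
singular values they showed that periodic points have only algebraic
singularities over parameter space. Fixed points of exponential maps are
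given by the Lambert function, and the monodromy of an equivalent equation is
computed in \cite{KZ}. For general periods we know of no answer in the
literature to the irreducibility problem, even for the exponential family
\[E_c(z)=e^z+c.\]

The polynomial proofs do not carry over directly. There are infinitely many
points of each period, and a limit of irreducible curves may be reducible.
The bifurcation structure of the exponential family is well understood
\cite{RS}, but a general function in $\BB$ need not even have dynamic rays
\cite{RRRS}.

Given $g\in\BB$, we consider the family
\[f_\lambda=f_{t,b}=e^{-t}g+b,\qquad \lambda=(t,b)\in\C^2.\]
Let $X_n\subset\C^3$ be the closure of the set of $(\lambda,z)$ such that $z$
has exact period $n$ under $f_\lambda$. Let $\Sigma_N$ be the set of
parameters for which $f_\lambda^N(z)=z$ has a multiple root. We will see that
$\Sigma_N$ is a proper analytic subset, and that loops in its complement
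permute the fixed points of $f^N_\lambda$ at a base parameter. The resulting
permutation group is the \emph{monodromy group} $G_N$. We write $\Gamma_N$ for
the group of all permutations of these fixed points which commute with
$f_\lambda$ and move only finitely many points.

The paper is devoted to the following theorem.

\begin{thm}\label{main}{\bf Irreducibility and monodromy.}
For every $g\in\BB$:
\begin{itemize}
\item[(a)] $X_n$ is an irreducible analytic set for every $n\geq1$;
\item[(b)] $G_N=\Gamma_N$ for every $N\geq1$.
\end{itemize}
Both statements also hold for the one-parameter family $e^z+c$.
\end{thm}

Thus $G_N$ is the product, over the divisors $n$ of $N$, of the restricted
wreath products of $\Z/n$ with the finitary symmetric group of a countable
set. Nothing is assumed about the order of $g$, the number of its tracts, or
the cardinality of $S(g)$. Part (a) passes to the quotient families
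$ag+b$ and $ae^z$, where $a\in\C^*$.

We deduce two corollaries. Over the Eremenko--Lyubich parameter space of a
function with finitely many singular values, all points of exact period $n$
are branches of one analytic function. Also, for almost every parameter the
multipliers of all cycles of $f_\lambda$ are algebraically independent over
$\Q$; compare \cite{Go} for independence of multipliers of polynomials. We do
not treat preperiodic points, nor the slices $g+c$ for general $g$.

The proof labels cycles by addresses, as in \cite{DK}, and changes the
addresses by moving the singular values across the cycle. The idea of changing
symbolic codes along loops comes from the polynomial case \cite{BDK,LS}, and
so does the use of parabolic parameters to compute the group for $e^z+c$. We
pass between $g$ and the exponential family by rescaling inside a tract, in
the manner of Wiman--Valiron theory (see \cite{BRS}). No results on landing
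of rays are needed.

Section \ref{sec:cover} collects the facts on tracts and on continuation of
periodic points. Section \ref{sec:exp} computes the effect of one loop in the
exponential family. Section \ref{sec:addr} introduces addresses for general
$g$ and establishes the correspondence with exponential maps. Parts (a) and
(b) are proved in Sections \ref{sec:irr} and \ref{sec:mon} respectively.

We write $\HH$ for the right half-plane, $D(p,r)$ for an open disc, $\D$ for
the unit disc and $\Log$ for the principal logarithm. For $C\subset\Z/n$, the
indicator function of $C$ is $\one_C$, and $C-1=\{j: j+1\in C\}$.

\section{Tracts and periodic points}\label{sec:cover}

Let $F\in\BB$ and $S(F)\cup\{F(0)\}\subset D(0,\rho)$. The components of
$\{|F|>\rho\}$ are called \emph{tracts}. Each tract is the image of a
conformal map $\psi$ defined on $\HH$ with $F\circ\psi=\rho\exp$
(\cite{EL}, Section 2). Since $\psi$ omits $0$, Koebe's theorem gives
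$|\psi'/\psi|(\zeta)\leq4/\Re\zeta$. This is the expansion estimate of
Eremenko and Lyubich:
\begin{equation}\label{EL}
\left|\frac{zF'(z)}{F(z)}\right|\geq\frac14\log\frac{|F(z)|}{\rho}
\qquad\text{if }|F(z)|>\rho .
\end{equation}

Let $Z_N=\{(\lambda,z):f_\lambda^N(z)=z\}$. The next lemma is a version of
\cite{EL}, Theorem 2, for our families.

\begin{lem}\label{cover}{\bf Large cycles do not bifurcate.}
Let $U\subset\C^2$ be a ball. The part of $Z_N$ over $U$ is the disjoint union
of a bounded, relatively closed set and of graphs of holomorphic functions on
$U$. Each graph is a connected component of this part and consists of
repelling points.
\end{lem}

\begin{proof}
Choose $\rho\geq1$ such that $D(0,\rho)$ contains $S(f_\lambda)$,
$f_\lambda(0)$ and $b$ for all $\lambda=(t,b)\in U$. Let $R$ bound
$|f^k_\lambda(w)|$ for $\lambda\in U$, $|w|\leq e^8\rho$ and $0\le k<N$. If
$f^N_\lambda(z)=z$ and $|z|>R$, then all points $z_j=f_\lambda^j(z)$ have
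modulus greater than $e^8\rho$. By \eqref{EL} the numbers
$\kappa_j=z_jf_\lambda'(z_j)/z_{j+1}$ have modulus at least $2$. Their product
over $N$ steps is $(f_\lambda^N)'(z)$, so $z$ is repelling.

When such a point is continued along a path, $\delta_j=\dot z_j/z_j$ satisfies
\[\delta_{j+1}=\kappa_j\delta_j-(1-b/z_{j+1})\,\dot t+\dot b/z_{j+1}.\]
Hence $\max|\delta_j|\leq3\|\dot\lambda\|$. So if $|z|>Re^{3\diam U}$, then $z$
continues along every segment in $U$ issuing from $\lambda$, with modulus
greater than $R$ throughout. This gives a graph over $U$, which is open and
closed in $Z_N|_U$. The union of the remaining components is bounded and
relatively closed.
\end{proof}

Dividing $g$ by a constant only translates $t$, so we may assume that
\[S(g)\cup g(\overline\D)\subset\D.\]
For real $t\geq0$, the disc $\overline\D$ then contains $S(f_{t,0})$ and is
attracted to a fixed point of $f_{t,0}$. Every cycle of attracting petals of a
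parabolic cycle attracts a singular value (\cite{Be}, Theorem 7). Therefore
$(t,0)\notin\Sigma_N$.

The bounded set in Lemma \ref{cover} projects properly to $U$. By Remmert's
theorem, $\Sigma_N$ is a proper analytic subset of $\C^2$. Over its complement
$Z_N$ is a covering. A loop in $U$ can only move points of the bounded set,
and continuation commutes with the dynamics, so
\begin{equation}\label{easy}
G_N\subset\Gamma_N .
\end{equation}
The same holds for the line $c\mapsto E_c$. Its set of parameters with a
multiple root, $\Sigma_N^E\subset\C$, is discrete, because the singular value
of $E_{-3}$ is attracted to an attracting fixed point.

\begin{defn}
A \emph{cycle of length $n$} is a sequence $(z_j)_{j\in\Z/n}$ with
$f_\lambda(z_j)=z_{j+1}$. We identify it with $(\lambda,z_0)\in Z_n$. It is
\emph{simple} if $(f_\lambda^n)'(z_0)\neq1$. Two simple cycles are
\emph{linked} if they are joined by a path of simple cycles.
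\end{defn}

Linked cycles have the same exact period, by the implicit function theorem.
The hypersurface $Z_n$ has discrete fibers, so its part over $\Sigma_n$ has
dimension at most one. Its irreducible components are therefore the closures
of the components of the covering. Hence the following are equivalent: $X_n$
is irreducible; any two simple cycles of exact period $n$ are linked; $G_n$
is transitive on the points of exact period $n$. They imply that $G_N$ is
transitive on these points whenever $n\mid N$, since a loop can be moved off
$\Sigma_N$.

We will construct cycles using the following theorem \cite{EH}.

\begin{thm}\label{EH}{\bf Earle--Hamilton.}
A holomorphic self-map of a bounded domain in $\C^k$ with relatively compact
image has a unique fixed point, and this point is attracting.
\end{thm}

By the implicit function theorem, the fixed point depends continuously, or
holomorphically, on any parameters on which the map does. If the map sends
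$(z_j)$ to $(h_j(z_{j+1}))$, where the $h_j$ are inverse branches of
$f_\lambda$ in some coordinates, then the fixed point is a repelling cycle.

\section{Cycles of exponential maps}\label{sec:exp}

Let $m=(m_j)_{j\in\Z/n}$ be a sequence of integers. For real $c\leq-3$ the
right side of
\[z_j=\Log(z_{j+1}-c)+2\pi i m_j\]
is a contraction of $\overline\HH^{\,n}$ into $\HH^n$. Its fixed point
$z^m(c)$ is a repelling cycle of $E_c$, and we put $z^m=z^m(-3)$. This cycle
has exact period $n$ if and only if $m$ is \emph{primitive}, that is, not
invariant under a nontrivial rotation of $\Z/n$. Every cycle of $E_{-3}$ of
exact period $n\geq2$ has this form, because the closed left half-plane is
attracted to a fixed point.

\begin{lem}\label{real}{\bf Crossing along the real axis.}
Let $n\geq2$, let $m$ be primitive, and let $C$ be the set of indices at which
$m_j$ is maximal. Then $z^m$ and $z^{m-\one_{C-1}}$ are linked in the
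exponential family.
\end{lem}

\begin{proof}
Let $R$ be large and $-c=Re^{i\phi}$, with $\phi$ in a bounded interval. By
Theorem \ref{EH}, the system
\[z_j=\log R+i\phi+\Log(1-z_{j+1}/c)+2\pi im_j\]
has a unique solution with $|z_j|<\sqrt R$. It satisfies
$\Im z_j=\phi+2\pi m_j+o(1)$ as $R\to\infty$, and it equals $z^m(-R)$ for
$\phi=0$. Increasing $\phi$ by $2\pi$ adds $1$ to all entries of $m$, so we
may assume that $\max m_j=1$.

Decrease $\phi$ from $0$ to $-\pi$. We reach $c=R$ with
$\Im z_j=(2m_j-1)\pi+o(1)$. Thus $\Im z_j>0$ exactly for $j\in C$. Now move $c$
along the real axis from $R$ to $-3$.

For real $c$ the singular orbit is real and $E_c$ is increasing on $\R$. So
the only parabolic cycle that occurs is the fixed point $0$ at $c=-1$. It is
a double root of $E_c^n(z)=z$, and both nearby roots are fixed points. Our
cycle has period $n\geq2$, so by Lemma \ref{cover} it continues as a simple
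cycle along the whole segment.

The cycle never meets the invariant line $\R$, so $\Im z_j\notin\pi\Z$
throughout. Moreover $\sin(\Im z_j)$ has the sign of $\Im z_{j+1}$. Therefore
$\Im z_j$ stays in
\[(2\pi m_j-2\pi,\,2\pi m_j-\pi)\ \text{ if }j+1\in C,\qquad
(2\pi m_j-\pi,\,2\pi m_j)\ \text{ otherwise.}\]
At $c=-3$ the cycle is some $z^{m'}$, and $|\Im z_j-2\pi m_j'|<\pi/2$. This
forces $m'=m-\one_{C-1}$.
\end{proof}

\section{Addresses and the correspondence with exponential maps}
\label{sec:addr}

Let us return to a general $g\in\BB$. From now on tracts are the components of
$\{|g|>1\}$. For each tract $T$ fix a conformal map $\psi_T:\HH\to T$ with
$g\circ\psi_T=\exp$. We also fix $n$ and a finite set $\TT$ of tracts. The
parameter $t$ will be real and large, and all asymptotic notation refers to
$t\to+\infty$.

Put $p_T=\psi_T(t)$ and $a_T=\psi_T'(t)$. Koebe's theorems give the following
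estimates for $T\in\TT$. First, $D(p_T,t|a_T|/4)\subset T$, so
\begin{equation}\label{K1}
|p_T|\geq\tfrac t4|a_T|,\qquad
|p_T-p_{T'}|\geq\tfrac t4(|a_T|+|a_{T'}|)\quad(T\neq T').
\end{equation}
Next, $|\psi_T'/\psi_T|$ and $|\psi_T''/\psi_T'|$ are at most $4/\Re\zeta$, so
\begin{equation}\label{K2}
1<|p_T|=O(t^4),\qquad \log|a_T|=O(\log t).
\end{equation}
Finally,
\begin{equation}\label{K3}
\psi_T(t+\eta)=p_T+a_T\bigl(\eta+O(|\eta|^2/t)\bigr)\qquad(|\eta|\leq t/2).
\end{equation}

Write $z_j=\psi_{T_j}(t+\eta_j)$, with $T_j\in\TT$. Then
$f_{t,b}(z_j)=e^{\eta_j}+b$, so $(z_j)$ is a cycle if and only if
\begin{equation}\label{cyc}
e^{\eta_j}=\psi_{T_{j+1}}(t+\eta_{j+1})-b\qquad(j\in\Z/n).
\end{equation}
Define pairwise disjoint discs $\Delta_T$ and a region $B_t$ by
\[\Delta_T=D(p_T,\sqrt t\,|a_T|),\qquad
B_t=\{|b|\leq t^5\}\setminus\bigcup_{T\in\TT}\Delta_T .\]
Note that $0\in B_t$, and that $\log|p_T-b|=O(\log t)$ on $B_t$.

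Suppose that $b\in B_t$, and that $\ell_j$ are logarithms of $p_{T_{j+1}}-b$
with $|\ell_j|\leq t^{1/3}$. Consider the system
\begin{equation}\label{std}
\eta_j=\ell_j+\Log\frac{\psi_{T_{j+1}}(t+\eta_{j+1})-b}{p_{T_{j+1}}-b},
\qquad|\eta_j|<2t^{1/3}.
\end{equation}
The last term is $o(1)$ by \eqref{K3}. So for $t\geq t_0(\TT)$, Theorem
\ref{EH} gives a unique solution. It is a repelling cycle which depends
continuously on $(t,b,\ell)$.

\begin{defn}
A cycle of $f_{t,b}$ is \emph{standard} if $t\geq t_0$, $b\in B_t$, and
$z_j=\psi_{T_j}(t+\eta_j)$ with $T_j\in\TT$ and $|\eta_j|\leq t^{1/4}$. It then
solves \eqref{std} for unique logarithms $\ell_j=\eta_j+o(1)$.

An \emph{address} is a pair $(\uT,m)$, where $\uT=(T_j)\in\TT^{\Z/n}$ and
$m\in\Z^{\Z/n}$. A standard cycle with tracts $\uT$ \emph{has address}
$(\uT,m)$ if
\[\ell_j-\ell_k=2\pi i(m_j-m_k)\quad\text{whenever }T_{j+1}=T_{k+1}.\]
An address is \emph{primitive} if it is not invariant under a nontrivial
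rotation of $\Z/n$.
\end{defn}

Every standard cycle has an address. It is unique up to adding, for each
tract $T$, a constant to all the $m_j$ with $T_{j+1}=T$. Conversely, every
address occurs for large $t$: take $b=0$ and
$\ell_j=\Log p_{T_{j+1}}+2\pi im_j$. By uniqueness in \eqref{std}, this cycle
has exact period $n$ if and only if the address is primitive.

\begin{lem}\label{sameaddr}{\bf Addresses determine components.}
If $t_0$ is large enough, any two standard cycles with the same address are
linked.
\end{lem}

\begin{proof}
For each of the two cycles, move $b$ to $0$ along the straight segment,
bypassing the discs $\Delta_T$ along their boundaries. This path has a
bounded number of segments and circular arcs, so each $\ell_j$ changes by
$O(\log t)$. Afterwards $|\ell_j|\leq2t^{1/4}$.

Keeping $b=0$, increase $t$ to a common value for both cycles. Since
$|d\ell_j/dt|\leq4/t$, the bound $|\ell_j|\leq2t^{1/4}$ persists.

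The two sets of logarithms now satisfy $\ell_j'-\ell_j=2\pi i\nu_{T_{j+1}}$ for
some integers $\nu_T$. For each $T$ in turn, move $b$ to $\partial\Delta_T$,
go $\nu_T$ times around this circle, and return by the same path. This
changes $\ell$ into $\ell'$. Throughout, $|\ell_j|\leq2t^{1/4}+O(\log t)$, so
\eqref{std} provides a path of repelling cycles.
\end{proof}

We call two addresses \emph{equivalent}, and write $\sim$, if their standard
cycles are linked. Equivalence preserves primitivity.

\begin{lem}\label{allstd}{\bf Reduction to standard cycles.}
Every simple cycle of exact period $n\geq2$ is linked to a standard cycle,
provided that $\TT$ contains a suitable finite set of tracts.
\end{lem}

\begin{proof}
Continue the cycle to $\lambda=(0,0)$, and then along $b=0$, $t\geq0$. Since
$n\geq2$, it stays outside $\overline\D$. Hence
$|g(z_j)|=e^t|z_{j+1}|>e^t$, and $z_j=\psi_{T_j}(t+\eta_j)$ with $\Re\eta_j>0$
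and with tracts independent of $t$. Differentiating \eqref{cyc} in $t$ gives
\[\dot\eta_j=\frac{\psi'_{T_{j+1}}}{\psi_{T_{j+1}}}(t+\eta_{j+1})\,
(1+\dot\eta_{j+1}).\]
So $\max|\dot\eta_j|\leq8/t$ for $t\geq8$, and $\eta_j=O(\log t)$.
\end{proof}

\subsubsection*{Rescaling inside a tract}

Fix $T\in\TT$, put $A=\Log a_T=O(\log t)$, and substitute
\[b=p_T+a_T(A+c),\qquad \eta_j=A+w_j .\]
For $|c|\leq3\sqrt t$ and $|w_j|\leq t^{1/3}$, estimates
\eqref{K1}--\eqref{K3} turn \eqref{cyc} into
\begin{equation}\label{resc}
e^{w_j}=\begin{cases}
w_{j+1}-c+o(1)&\text{if }T_{j+1}=T,\\[2pt]
d_{T'}\,(1+o(1))&\text{if }T_{j+1}=T'\neq T.
\end{cases}
\end{equation}
Here $d_{T'}=(p_{T'}-p_T)/a_T$ and $\log|d_{T'}|=O(\log t)$. The error terms
are holomorphic and uniformly small. If $c=\pm2\sqrt t+O(1)$, then $b\in B_t$.

Let $F_{t,c}$ be the conjugate of $f_{t,b}$ by the affine map
$z=p_T+a_T(A+w)$. This map differs from $w\mapsto\psi_T(t+A+w)$ by $o(1)$ in
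the coordinate $w$, and we obtain $F_{t,c}(w+o(1))=e^w+c$. Hence
$F_{t,c}\to E_c$ locally uniformly in $(c,w)$. Also
\[S(F_{t,c})\subset D(c,e^{-t}/|a_T|),\]
and this radius tends to $0$. For large $t$, every simple cycle of $E_{-3}$
has a \emph{perturbation}, which is a nearby cycle of $F_{t,-3}$.

\begin{prop}\label{corr}{\bf Correspondence of monodromy.}
\begin{itemize}
\item[(i)] Let $\gamma$ be a loop in $\C\setminus\Sigma_N^E$ based at $-3$. Let
$P$ be a finite invariant set of fixed points of $E_{-3}^N$ containing all
those moved by $\gamma$. For large $t$, all fixed points of $F^N_{t,c}$ are
simple along $\gamma$. Continuation along $\gamma$ permutes the perturbations
of the points of $P$ as it permutes $P$, and fixes every other fixed point of
$F_{t,-3}^N$.
\item[(ii)] For large $t$, the perturbation of $z^m$ is linked to the standard
cycles of address $(\uT,m)$, where all $T_j=T$.
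\end{itemize}
\end{prop}

\begin{proof}
(i) Let $U$ be an open disc containing $\gamma$. The first paragraph of the
proof of Lemma \ref{cover} applies to the maps $F_{t,c}$, uniformly for
$c\in\overline U$ and large $t$. So there is $R$, independent of $t$, such
that all fixed points of $F^N_{t,c}$ with $|w|>R$ are repelling. We take
$P\subset D(0,R)$.

Let $Z^E$ and $Z^t$ be the sets of fixed points of $E_c^N$ and $F^N_{t,c}$ in
$\overline U\times\C$. Put $L=\overline U\times\{|w|\leq R\}$, and apply Lemma
\ref{cover} to $E_c$ over a larger disc. Only finitely many of the graphs meet
$L$. Together with the bounded part, they give a compact set $K$ which is open
in $Z^E$ and contains $Z^E\cap L$. Choose a bounded, relatively open set
$V\subset\overline U\times\C$ with $V\cap Z^E=K$, whose relative boundary
misses $Z^E$.

For large $t$, the set $Z^t$ misses this boundary and misses $L\setminus V$. So
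$Z^t\setminus V$ is open and closed in $Z^t$, and consists of repelling
points. By Lemma \ref{cover} it is an unbranched covering over the disc $U$,
and thus has trivial monodromy. Over $\gamma$, Hurwitz's theorem shows that
the points of $Z^t\cap V$ are simple and correspond bijectively to nearby
points of $K$. So they have the same monodromy as $K$.

(ii) For $c\in[-2\sqrt t,-3]$, write \eqref{resc} as
\[w_j=\Log(w_{j+1}-c+o(1))+2\pi im_j\]
on the domain $0<\Re w_j<t^{1/5}$, $|\Im w_j-2\pi m_j|<2$. The right side maps
this domain into a compact subset, so Theorem \ref{EH} gives a path of
repelling cycles. At $c=-3$ we get the perturbation of $z^m$, by uniqueness.
At $c=-2\sqrt t$ we get a standard cycle with $\Im w_j=2\pi m_j+o(1)$, and its
address is $(\uT,m)$.
\end{proof}

\section{Irreducibility}\label{sec:irr}

This section proves part (a) of Theorem \ref{main}. Periods one and two will
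be handled directly, so in the three propositions below $n\geq3$.

\begin{defn}
A \emph{peak} of an address $(\uT,m)$ is a nonempty set $C\subset\Z/n$ such
that:
\begin{itemize}
\item for some tract $T$, the set $C$ consists of the indices at which $m_j$
is maximal among all $j$ with $T_j=T$;
\item $C$ contains no two consecutive indices.
\end{itemize}
A \emph{pit} is defined in the same way, with the minimum in place of the
maximum.
\end{defn}

\begin{prop}\label{peaks}{\bf Moves at peaks and pits.}
Let $r\geq0$ be an integer. If $C$ is a peak of $(\uT,m)$, then
$(\uT,m)\sim(\uT,m-r\one_{C-1})$. If $C$ is a pit, then
$(\uT,m)\sim(\uT,m+r\one_{C-1})$.
\end{prop}

Together with Lemma \ref{real}, these moves allow arbitrary changes of the
integer entries.

\begin{prop}\label{entries}{\bf Changing the entries.}
Any two primitive addresses with the same sequence of tracts are equivalent.
\end{prop}

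To change a tract, one point of the cycle has to leave the tracts altogether.

\begin{prop}\label{tracts}{\bf Changing a tract.}
If $\uT$ and $\uT'$ differ at exactly one index, then there are equivalent
primitive addresses $(\uT,m)$ and $(\uT',m')$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{peaks}: Moves at peaks and pits]
Replacing $g(z)$ by $\overline{g(\bar z)}$ changes $m$ into $-m$, so it is
enough to treat a peak $C$, say in the tract $T$. Since $C\cap(C-1)=\emptyset$,
the set $C$ is still a peak after $\one_{C-1}$ is subtracted. So we may take
$r=1$. Adding a constant to $m$, we assume that $m_j=1$ on $C$.

We use \eqref{resc} with $c=x+iy$, for a fixed $y$ and
$-2\sqrt t\leq x\leq2\sqrt t$. Put $\eps=1/(8\,\#\TT)$. Choose $y\in[1,2]$ at
distance at least $2\eps$ from all values of $\arg d_{T'}$, for all
$T'\neq T$. Let $\theta_{T'}$ be the value of $\arg d_{T'}$ in
$[y-2\pi+2\eps,\,y-2\eps]$. Define
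\[J_j=\begin{cases}
[2\pi m_j-2\pi,\,2\pi m_j-\pi]&\text{if }j+1\in C,\\
[2\pi m_j-\pi,\,2\pi m_j]&\text{if }T_{j+1}=T\text{ and }j+1\notin C,\\
\{2\pi m_j+\theta_{T'}\}&\text{if }T_{j+1}=T'\neq T,
\end{cases}\]
and let
\[Q_j=\{w:|\Re w|<t^{1/5},\ \dist(\Im w,J_j)<\eps\}.\]

If $j\in C$, then $m_j=1$ and the first case does not occur, so $J_j$ lies in
$[y+2\eps,\infty)$. If $T_j=T$ and $j\notin C$, then $m_j\leq0$, so $J_j$ lies
in $(-\infty,y-2\eps]$.

Now let $w_{j+1}\in Q_{j+1}$. The right side of \eqref{resc} has imaginary part
at least $\eps/2$ in the first case, and at most $-\eps/2$ in the second. In
all three cases it therefore has a logarithm, holomorphic in $w_{j+1}$ and
continuous in $x$, whose real part is $O(\log t)$ and whose imaginary part is
within $o(1)$ of $J_j$. These logarithms map $\prod Q_j$ into a compact subset
of itself. Theorem \ref{EH} gives a path of repelling cycles parametrized by
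$x$, and both of its ends are standard.

If $T_{j+1}=T'\neq T$, then $\Im w_j=2\pi m_j+\theta_{T'}+o(1)$ for all $x$. If
$T_{j+1}=T$, then up to $o(1)$
\[\Im w_j=\begin{cases}
2\pi m_j-\pi&\text{at }x=2\sqrt t,\\
2\pi\bigl(m_j-\one_{C-1}(j)\bigr)&\text{at }x=-2\sqrt t.
\end{cases}\]
So the two ends have addresses $(\uT,m)$ and $(\uT,m-\one_{C-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{entries}: Changing the entries]
We fix $\uT$ and omit it from the notation. Let $m$ be a primitive address.

\emph{Step 1: some equivalent address has a peak.} Suppose first that
$T_k=T\neq T'=T_{k+1}$ for some $k$. Add a large constant to all $m_j$ with
$T_{j+1}=T'$, which does not change the standard cycles. Every index which is
maximal in $T$ now has its successor in $T'$, so these indices form a peak.

Suppose instead that all tracts are equal, and let $C$ be the set where $m$ is
maximal. By Lemma \ref{real} and Proposition \ref{corr},
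$m\sim m-\one_{C-1}$. As $m$ is not constant, $C\setminus(C-1)$ is nonempty.
It is the set where the new address is maximal, and it contains no two
consecutive indices.

\emph{Step 2: some equivalent address has a peak or a pit consisting of one
index.} Replace $m$ by an equivalent address with a peak or pit $C$ of the
least possible cardinality. Say that $C$ is a peak, the other case being
symmetric. Take $r>\max m-\min m$ and put $m'=m-r\one_{C-1}$. Then $m'\sim m$
by Proposition \ref{peaks}.

In any tract that occurs on $C-1$, the indices where $m'$ is minimal form a
subset of $C-1$. So they form a pit, and by minimality this pit is all of
$C-1$. In particular $(T_j,m'_j)$ is constant on $C-1$. By the choice of $r$,
we also have $m_j=m_k$ whenever $m'_j=m'_k$.

Repeat the argument with $m'$ and $C-1$, and so on. We find that $(T_j,m_j)$
is constant on $C-k$ for every $k\geq0$. If $C$ contained two distinct indices
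$j$ and $j'$, the address would be invariant under rotation by $j'-j$. As it
is primitive, $C$ is a single index.

\emph{Step 3: normal forms.} Suppose that $\{j\}$ is a peak, and let
$M>\max|m_k|$ be an integer. By Proposition \ref{peaks} we can lower $m_{j-1}$
to $-M$. Then $\{j-1\}$ is a pit, and we can raise $m_{j-2}$ to $2M$. After $n$
such steps we reach the address
\[m_{j-k}=(-1)^kkM\qquad(1\leq k\leq n),\]
which depends only on $j$ and $M$. So all addresses with peak $\{j\}$ lie in
one equivalence class ${\cal P}_j$. Similarly, all addresses with pit $\{j\}$
lie in one class ${\cal Q}_j$.

For $j\neq k$, the address $\one_{\{j\}}-\one_{\{k\}}$ has peak $\{j\}$ and pit
$\{k\}$. Hence ${\cal P}_j={\cal Q}_k$ whenever $j\neq k$. Since $n\geq3$, all
these classes coincide.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tracts}: Changing a tract]
After rotating the indices, we may assume that $T_0\neq T_0'$. We will
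prescribe a path for $u=z_0$, and solve for $b$ and for the other points of
the cycle. Put $p=p_{T_1}$, $a=a_{T_1}$, and
\[W=\{p+a\omega:\ |\omega|<3\sqrt t,\ \Im\omega>t^{1/5}\}.\]
By the distortion estimate for $\psi_{T_1}^{-1}$ on $D(p,t|a|/4)$, each point
of the convex set $W$ is $\psi_{T_1}(t+\beta)$ with $\beta=\omega+O(1)$. In
particular $\Im\beta>\pi+1$ and $|\beta|\leq4\sqrt t$.

\emph{The path of $u$.} Let $\zeta_*=t+\Log(-2i\sqrt t\,a)$ and
$y=\Im\zeta_*\in(-\pi,\pi]$. The path has three parts: the image under
$\psi_{T_0}$ of the horizontal segment from $\zeta_*$ to $1+iy$; the straight
segment from $\psi_{T_0}(1+iy)$ to $\psi_{T_0'}(1+iy)$; and the image under
$\psi_{T'_0}$ of the horizontal segment from $1+iy$ to $\zeta_*$.

The middle part lies in a compact set independent of $t$. So along the whole
path
\begin{equation}\label{gu}
e^{-t}g(u)=-ia\,(r+o(1))\quad\text{with }0\leq r\leq2\sqrt t,
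\end{equation}
and $r=2\sqrt t$ at both ends. The path avoids $W$. For the outer parts this
follows from $\Im\beta>\pi+1$, and for the middle part from
$|g|\geq e^{t-4\sqrt t}$ on $W$.

\emph{Logarithms.} For $b\in W$ and $u$ on the middle part we have
$u-b=-p(1+o(1))$. Let $L_0(u,b)$ be the continuous logarithm of $u-b$, for $u$
along the path and $b\in W$, which equals $\Log(-p)+o(1)$ on the middle part.
We claim that $L_0=O(\log t)$.

Let $\psi$ be $\psi_{T_0}$ or $\psi_{T_0'}$, and let
$b=\psi_{T_1}(t+\beta)$. The map $\psi$ is univalent and omits $b$ on the disc
of radius $\min(\Re\zeta,|\zeta-t-\beta|)$ about $\zeta$. By Koebe's theorem,
\[\left|\frac{\psi'(\zeta)}{\psi(\zeta)-b}\right|
\leq\frac4{\Re\zeta}+\frac4{|\zeta-t-\beta|}.\]
The horizontal segment has length at most $2t$, and its distance from
$t+\beta$ is at least $1$. Integrating along it proves the claim.

Next let $2\leq j\leq n-1$, $|\eta_j|<t^{1/6}$ and $b\in W$. If $T_j\neq T_1$,
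then
\[\psi_{T_j}(t+\eta_j)-b=(p_{T_j}-p)(1+o(1)).\]
If $T_j=T_1$, then $(\psi_{T_j}(t+\eta_j)-b)/a$ lies in the lower half-plane
and has modulus between $1$ and $4\sqrt t$. In both cases
$\psi_{T_j}(t+\eta_j)-b$ has a holomorphic logarithm
$L_j(\eta_j,b)=O(\log t)$.

\emph{The cycles.} Let $M=\lfloor t^{1/5}\rfloor$, and consider the polydisc
\[|\eta_1-2\pi iM|<t^{1/6},\qquad|\eta_j|<t^{1/6}\quad(2\leq j\leq n-1).\]
On it define $b=\psi_{T_1}(t+\eta_1)-e^{-t}g(u)$. By \eqref{K3} and
\eqref{gu}, we have $b=p+a(\eta_1+ir+o(1))\in W$. Theorem \ref{EH} thus applies
to the system
\begin{align*}
\eta_1&=L_2(\eta_2,b)+2\pi iM,\\
\eta_j&=L_{j+1}(\eta_{j+1},b)\qquad(2\leq j\leq n-2),\\
\eta_{n-1}&=L_0(u,b).
\end{align*}
Its solution gives a cycle $z_0=u$, $z_j=\psi_{T_j}(t+\eta_j)$ of $f_{t,b}$.
Both $b$ and the cycle continue analytically in $u$ along the path.

At the two ends $b\in B_t$ and $\eta_0=\zeta_*-t=O(\log t)$. So the cycle is
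standard there, with tracts $\uT$ and $\uT'$ respectively. It has exact period
$n$, because $\eta_1$ is much larger than the other $\eta_j$, so that $z_1$
differs from all the other points.

Standard cycles are repelling. The multiplier is therefore an analytic
function of $u$ which is not identically $1$. A small perturbation of the
path avoids the isolated points where it equals $1$, so the two ends are
linked.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (a)]
The set $X_1$ is the graph $b=z-e^{-t}g(z)$, which is irreducible.

A cycle $(z_0,z_1)$ of exact period two is given by
\[e^t=h(z_0,z_1):=\frac{g(z_0)-g(z_1)}{z_1-z_0},\qquad b=z_1-e^{-t}g(z_0).\]
So these cycles are parametrized by the covering of the domain
$\{g(z_0)\neq g(z_1)\}\subset\C^2$ on which $\log h$ is defined. For any tract
$T$, the function $z_1\mapsto h(\psi_T(1),z_1)$ has a simple zero at
$\psi_T(1+2\pi i)$. Hence the covering is connected, and $X_2$ is irreducible.

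Let $n\geq3$, and take two simple cycles of exact period $n$. By Lemma
\ref{allstd}, for a suitable $\TT$ both are linked to standard cycles, whose
addresses are primitive. Change the tracts one at a time by Proposition
\ref{tracts}, and the entries by Proposition \ref{entries}. This shows that
the two addresses are equivalent, so the cycles are linked.

Finally, for $g=\exp$ the map $f_{t,b}$ is conjugate to $E_{b-t}$ by a
translation. The map $(t,b,z)\mapsto(b-t,z-t)$ sends $X_n$ onto the
corresponding curve of the exponential family, which is therefore
irreducible.
\end{proof}

\section{Monodromy groups}\label{sec:mon}

By \eqref{easy}, it remains to show that $\Gamma_N\subset G_N$. We treat the
exponential family first and then transfer the result to $g$. In this section
an \emph{$n$-orbit} is the set of points of a cycle of exact period $n$.

\begin{proof}[Proof of Theorem \ref{main}, part (b), for $e^z+c$]
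The group $G_N$ is generated by loops which go once around a single point
$c_*\in\Sigma_N^E$. Since $E_{c_*}$ has one singular value, it has one
parabolic orbit and one cycle of attracting petals. Let $k$ be the period of
this orbit, and let its multiplier be a primitive $q$-th root of unity. Then
$kq\mid N$, and each point of the orbit is a root of multiplicity $q+1$ of
both $E_{c_*}^{kq}(z)=z$ and $E_{c_*}^N(z)=z$ (see \cite{Mi}, Section 10). The
loop can only move the points into which these roots split.

If $q=1$, these points form two $k$-orbits, and the loop either interchanges
them or acts trivially. If $q>1$, they form one $k$-orbit, which is fixed
pointwise, and one $kq$-orbit, which is mapped to itself.

Let $n\mid N$. Join two $n$-orbits by an edge if one of the generators
interchanges them. By part (a) the group acts transitively on $n$-orbits, so
this graph is connected.

For $n\geq2$ we also need rotations of a single orbit. At $c=\zeta-e^\zeta$ the
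point $\zeta$ is fixed with multiplier $e^\zeta$. Near $\zeta=2\pi i/n$ we can
use $\zeta$ as a local coordinate for $c$. The bifurcating $n$-orbit consists
of the points $\zeta+x$, where $x$ is a small zero of
\[\frac{E_c^n(\zeta+x)-\zeta-x}{x}=e^{n\zeta}-1+O(x).\]
This zero set is a smooth curve near $(\zeta,x)=(2\pi i/n,0)$. So a small loop
around this parameter permutes the $n$ points transitively, and it fixes all
other fixed points of $E_c^N$. Conjugating by elements of $G_N$, we obtain
every rotation of every single $n$-orbit.

These rotations and the interchanges along the edges of the connected graphs,
for all $n\mid N$, generate $\Gamma_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (b), for general $g$]
Fix $n\mid N$ and $r\geq1$. Choose $r$ distinct $n$-orbits of $E_{-3}$. We have
just seen that finitely many loops realize all elements of $\Gamma_N$ supported
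on these orbits. Apply Proposition \ref{corr}(i) to these loops, and transport
the result to the base parameter. We find that
\begin{equation}\label{window}
\begin{gathered}
\text{for every $r$ there are $r$ distinct $n$-orbits such that $G_N$}\\
\text{contains all elements of $\Gamma_N$ supported on their union.}
\end{gathered}
\end{equation}

We finish with a standard argument on finitary permutation groups (compare
\cite{Ne}). Call two $n$-orbits $O$ and $O'$ \emph{related} if $G_N$ contains
all elements of $\Gamma_N$ supported on $O\cup O'$. This relation is
symmetric, transitive and invariant under $G_N$. By part (a), $G_N$ acts
transitively on $n$-orbits. With \eqref{window}, this shows that the relation
is also reflexive, and that its classes all have the same infinite
cardinality.

An element of $G_N$ has finite support, so it maps each infinite class to
itself. By transitivity there is only one class. This holds for every
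$n\mid N$, so $G_N=\Gamma_N$.
\end{proof}

\subsubsection*{Two consequences}

If $S(g)$ is finite, let $M_g$ be the connected complex manifold of entire
functions topologically equivalent to $g$ (\cite{EL}, Section 3). Theorem 2 of
\cite{EL} states that the solutions of $f^n(z)=z$ have only algebraic
singularities on $M_g$.

\begin{cor}{\bf Periodic points over $M_g$.}
If $S(g)$ is finite, then for every $n$ the periodic points of exact period
$n$ are the branches of a single multivalued analytic function on $M_g$.
\end{cor}

\begin{proof}
By the theorem just quoted, any branch can be continued to the point
$g=f_{0,0}\in M_g$. All periodic points of $g$ are simple, so we arrive at the
local continuation of one of them. Its exact period is $n$, by the identity
theorem. By Theorem \ref{main}(a), any two such points are joined by
continuation in the subfamily $\{f_{t,b}\}\subset M_g$.
\end{proof}

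\begin{cor}{\bf Independence of multipliers.}
Let $g\in\BB$. For almost every $\lambda\in\C^2$, the multipliers of all the
periodic orbits of $f_\lambda$ are algebraically independent over $\Q$. For
$e^z+c$ this holds for all but countably many $c$.
\end{cor}

\begin{proof}
Fix periods $n_1,\dots,n_k$, a common multiple $N$, and a nonzero polynomial
$P\in\Q[x_1,\dots,x_k]$. Let $Y$ be the set of $(\lambda,z_1,\dots,z_k)$ such
that $\lambda\notin\Sigma_N$ and the $z_j$ lie in distinct orbits of exact
periods $n_j$. By Theorem \ref{main}(b), $Y$ is a connected manifold. The
multipliers $\mu_1,\dots,\mu_k$ are holomorphic functions on $Y$.

At the base parameter there are infinitely many orbits of each period. Their
multipliers tend to infinity, by \eqref{EL} and the proof of Lemma
\ref{cover}. So $(\mu_1,\dots,\mu_k)$ takes all values in a product of $k$
infinite sets, and $P(\mu_1,\dots,\mu_k)$ does not vanish identically on $Y$.
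Its zero set projects to a set of measure zero, and to a countable set in the
exponential family. It remains to take the union of these sets and of the
$\Sigma_N$ over the countably many choices.
\end{proof}

\begin{small}
\begin{thebibliography}{RRRS}

\bibitem[Be]{Be} W. Bergweiler, \emph{Iteration of meromorphic functions},
Bull. Amer. Math. Soc. 29 (1993), 151--188.

\bibitem[BRS]{BRS} W. Bergweiler, P. Rippon, G. Stallard, \emph{Dynamics of
meromorphic functions with direct or logarithmic singularities}, Proc. London
Math. Soc. 97 (2008), 368--400.

\bibitem[BDK]{BDK} P. Blanchard, R. Devaney, L. Keen, \emph{The dynamics of
complex polynomials and automorphisms of the shift}, Invent. Math. 104 (1991),
545--580.

\bibitem[Bo]{Bo} T. Bousch, \emph{Sur quelques probl\`emes de dynamique
holomorphe}, Thesis, Universit\'e de Paris-Sud, Orsay, 1992.

\bibitem[BT]{BT} X. Buff, Tan Lei, \emph{The quadratic dynatomic curves are
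smooth and irreducible}, in Frontiers in Complex Dynamics, Princeton Univ.
Press, 2014, 49--72.

\bibitem[DK]{DK} R. Devaney, M. Krych, \emph{Dynamics of $\exp(z)$}, Ergodic
Theory Dynam. Systems 4 (1984), 35--52.

\bibitem[DP]{DP} J. Doyle, B. Poonen, \emph{Gonality of dynatomic curves and
strong uniform boundedness of preperiodic points}, Compos. Math. 156 (2020),
733--743.

\bibitem[EH]{EH} C. Earle, R. Hamilton, \emph{A fixed point theorem for
holomorphic mappings}, Proc. Sympos. Pure Math. 16 (1970), 61--65.

\bibitem[EL]{EL} A. Eremenko, M. Lyubich, \emph{Dynamical properties of some
classes of entire functions}, Ann. Inst. Fourier 42 (1992), 989--1020.

\bibitem[GO]{GO} Y. Gao, Y. Ou, \emph{The dynatomic periodic curves for
polynomial $z\mapsto z^d+c$ are smooth and irreducible}, Sci. China Math. 57
(2014), 1175--1192.

\bibitem[Go]{Go} I. Gorbovickis, \emph{Algebraic independence of multipliers
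of periodic orbits in the space of polynomial maps of one variable}, Ergodic
Theory Dynam. Systems 36 (2016), 1156--1166.

\bibitem[KZ]{KZ} A. Kanel-Belov, R. Zaytsev, \emph{Insolvability of $x^x=a$ in
elementary functions}, arXiv:2312.02174.

\bibitem[LS]{LS} E. Lau, D. Schleicher, \emph{Internal addresses in the
Mandelbrot set and irreducibility of polynomials}, Stony Brook IMS Preprint
1994/19.

\bibitem[Mi]{Mi} J. Milnor, \emph{Dynamics in One Complex Variable}, third
edition, Princeton Univ. Press, 2006.

\bibitem[Mo]{Mo} P. Morton, \emph{On certain algebraic curves related to
polynomial maps}, Compos. Math. 103 (1996), 319--350.

\bibitem[Ne]{Ne} P. M. Neumann, \emph{The structure of finitary permutation
groups}, Arch. Math. 27 (1976), 3--17.

\bibitem[RS]{RS} L. Rempe, D. Schleicher, \emph{Bifurcations in the space of
exponential maps}, Invent. Math. 175 (2009), 103--135.

\bibitem[RRRS]{RRRS} G. Rottenfusser, J. R\"uckert, L. Rempe, D. Schleicher,
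\emph{Dynamic rays of bounded-type entire functions}, Ann. of Math. 173
(2011), 77--125.

\bibitem[S]{S} D. Schleicher, \emph{Internal addresses of the Mandelbrot set
and Galois groups of polynomials}, Arnold Math. J. 3 (2017), 1--35.

\end{thebibliography}
\end{small}

\end{document}
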